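# Jordan curves, John domains and quasicircles in random polynomial dynamics without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compactly generated, postcritically bounded polynomial semigroup with disconnected Julia set. Sumi proved that if $G$ is semi-hyperbolic, then its random Julia set is almost surely a Jordan curve. We remove the semi-hyperbolicity assumption and show that the exterior of the curve is almost surely a Hölder domain. We also replace Sumi's sufficient conditions on John domains and quasicircles by necessary and sufficient ones, valid for every bounded polynomial sequence with connected Julia set.

## 1. Introduction

### Setting

Let $\Gamma$ be a nonempty compact set of polynomials of degree at least two, in the topology of uniform convergence on $\hat{\mathbb C}$. Let $G$ be the semigroup it generates, and $\sigma$ the shift on $\Gamma^{\mathbb N}$. For $\gamma\in\Gamma^{\mathbb N}$ put
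$$F_{\gamma,n}=\gamma_n\circ\dots\circ\gamma_1,\qquad D_{\gamma,n}=\deg F_{\gamma,n}.$$
We write $F_n,D_n$ when the sequence is clear. Let $K_\gamma$ be the set of points with bounded orbit, $J_\gamma=\partial K_\gamma$, and $A_\gamma=\hat{\mathbb C}\setminus K_\gamma$.

Let $P$ be the closure in $\mathbb C$ of the set of finite critical values of elements of $G$. Let $\hat K$ be the set of points with bounded $G$-orbit. The semigroup is *postcritically bounded* if $P$ is bounded. Then $P\subset\hat K\subset K_\gamma$ and $K_\gamma$ is connected, for every $\gamma$.

We write $G\in\mathcal G_{dis}$ if, in addition, the Julia set $J(G)$ is disconnected. In that case $J(G)$ has an innermost component $J_{\min}$, and
$$\Gamma_{\min}=\{h\in\Gamma: J(h)\subset J_{\min}\}$$
is a nonempty compact proper subset of $\Gamma$ [S2, Remark 3.8].

Let $X\subset\Gamma^{\mathbb N}$ be compact with $\sigma X\subset X$, and let $\tilde J_X$ be the closure of $\bigcup_{\omega\in X}\{\omega\}\times J_\omega$. Following Sumi, the skew product $(\omega,z)\mapsto(\sigma\omega,\omega_1(z))$ over $X$ is called:

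* *semi-hyperbolic* if for each $(\omega^0,y)\in\tilde J_X$ there are $\delta>0$ and $N$ such that $F_{\omega,n}$ has degree at most $N$ on each component of $F_{\omega,n}^{-1}(D(y,\delta))$, whenever $\omega\in X$ and $\sigma^n\omega$ is $\delta$-close to $\omega^0$;
* *hyperbolic* if $\tilde J_X$ is disjoint from the closure of the union of the forward images of the fibre critical points.

For $X=\Gamma^{\mathbb N}$ these are equivalent to the corresponding properties of $G$ [S3, Remark 2.12]. Let $X_\gamma$ be the closure of $\{\sigma^n\gamma:n\ge0\}$. We call the *sequence* $\gamma$ (semi-)hyperbolic if the skew product over $X_\gamma$ is.

A domain $V$ is *John* if there is $c>0$ such that each $z\in V$ can be joined to a fixed centre by an arc in $V$ on which $\operatorname{dist}(\xi,\partial V)\ge c|\xi-z|$. The centre of $A_\gamma$ is $\infty$. A Jordan curve is a quasicircle if and only if both its sides are John [NV, Theorem 9.3]. A simply connected domain is *Hölder* if its Riemann map is Hölder continuous up to the boundary.

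### Previously known results

The strongest results I know of are due to Sumi.

1. Let $G\in\mathcal G_{dis}$ and let $S\subset\Gamma\setminus\Gamma_{\min}$ be compact. If $\gamma_n\in S$ infinitely often, then $\operatorname{int}K_\gamma$ is connected with boundary $J_\gamma$, and $J_\gamma$ has zero area. If these times have *bounded gaps*, then $J_\gamma$ is a quasicircle [S2, Theorem 3.11].
2. If $G\in\mathcal G_{dis}$ is *semi-hyperbolic* and $\gamma_n\notin\Gamma_{\min}$ infinitely often, then $J_\gamma$ is a Jordan curve. There is a sufficient condition for this curve not to be a quasicircle [S2, Theorems 3.13, 3.18, Corollary 3.22]. Semi-hyperbolic semigroups are classified in [S3, Theorem 2.19]. The fibres of hyperbolic two-generator semigroups are classified in [S2, Theorem 3.19].
3. A semi-hyperbolic polynomial skew product with connected fibre Julia sets has uniformly John basins of infinity [S4, Theorem 1.12].
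4. A hyperbolic polynomial skew product for which all $J_\omega$ and all $\operatorname{int}K_\omega$ are connected has uniform quasicircles as fibre Julia sets [S3, Theorem 4.1]. Sester [Se] studied the quadratic case earlier.

For a single polynomial, Carleson, Jones and Yoccoz [CJY] proved that the basin of infinity is John exactly when the map is semi-hyperbolic. Rivera-Letelier [R] extended this to completely invariant attracting basins of rational maps. I have found no converse to result 3 for sequences in the literature.

### New results

**Theorem A.** Let $G\in\mathcal G_{dis}$. Let $\mu$ be an ergodic shift-invariant probability measure with support $\Gamma^{\mathbb N}$, for example an i.i.d. law. For $\mu$-almost every $\gamma$, the set $J_\gamma$ is a Jordan curve and $A_\gamma$ is a Hölder domain. Consequently $J_\gamma$ is conformally removable and has upper box dimension less than $2$. Exactly one of the following holds.

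* **(I)** $G$ is hyperbolic and all the $J_\omega$ are uniform quasicircles.
* **(II)** $G$ is semi-hyperbolic, and almost surely $A_\gamma$ is John but $\operatorname{int}K_\gamma$ is not.
* **(III)** $G$ is not semi-hyperbolic, and almost surely $A_\gamma$ is Hölder but not John.

In cases (II) and (III), $J_\gamma$ is almost surely not a quasicircle.

Cases (I) and (II) are Sumi's. What is new is the whole statement for semigroups that are not semi-hyperbolic. It follows from two theorems about individual sequences.

Call $T\subset\mathbb Z_{\ge0}$ *admissible* if it contains an increasing sequence $(n_k)$ such that, for some $r$ and all large $k$,
$$2n_k\le n_{k+1}\le 2^{n_k/3},\qquad n_k\le\exp^{\circ r}(k). \tag{1}$$
This condition is very weak. It holds if, for some $a$, the set $T$ meets $[n,n^a]$ for all large $n$. It also holds for $n_k=2^{2^{2^k}}$, and for towers of any fixed height.

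**Theorem B.** Let $G$ be postcritically bounded, let $Q\supset P$ be a bounded Jordan domain, and put $T=\{n\ge0:Q\subset K_{\sigma^n\gamma}\}$.

1. If $T$ is admissible, then $J_\gamma$ is a Jordan curve.
2. If $T$ has positive lower density, then $J_\gamma$ is a Jordan curve and $A_\gamma$ is a Hölder domain.
3. If the convex hull of $P$ lies in $\hat K$ and $T$ is infinite, then $J_\gamma$ is a Jordan curve.

Now suppose that $G\in\mathcal G_{dis}$.

4. For each compact $S\subset\Gamma\setminus\Gamma_{\min}$, one can choose $Q$ so that $T\supset\{n:\gamma_{n+1}\in S\}$ for every $\gamma$.
5. If $\Gamma$ is finite, $\Gamma_{\min}=\{h\}$, and $h$ has no Siegel disc, then $J_\gamma$ is a Jordan curve whenever $\gamma_n\ne h$ infinitely often.

Part 3 applies, for instance, when the generators preserve a compact interval or disc containing their finite critical values.

**Theorem C.** Let $\gamma\in\Gamma^{\mathbb N}$ have connected Julia set. No assumption is made on $G$.

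1. $A_\gamma$ is a John domain if and only if $\gamma$ is semi-hyperbolic.
2. The following are equivalent:
   * (a) $J_\gamma$ is a quasicircle;
   * (b) $\gamma$ is semi-hyperbolic and $J_\omega$ is a Jordan curve for every $\omega\in X_\gamma$;
   * (c) $\gamma$ is hyperbolic and the $J_\omega$, $\omega\in X_\gamma$, are uniform quasicircles.

This characterizes the phenomenon found in [S2]. A Jordan curve $J_\gamma$ has John exterior and non-John interior exactly when $\gamma$ is semi-hyperbolic and some $J_\omega$, $\omega\in X_\gamma$, is not a Jordan curve.

**Corollary D.** Let $\Gamma=\{h_1,h_2\}$ and $G\in\mathcal G_{dis}$, labelled so that $\Gamma_{\min}=\{h_1\}$. Let $\gamma$ contain $h_2$ infinitely often and contain arbitrarily long runs of $h_1$. Then:

* $J_\gamma$ is a Jordan curve if $h_1$ has no Siegel disc;
* $A_\gamma$ is John if and only if $h_1$ is semi-hyperbolic;
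* $J_\gamma$ is a quasicircle if and only if $J(h_1)$ is a quasicircle containing no critical value of $h_2$.

Every polynomial whose filled Julia set is connected and has interior occurs as such an $h_1$ [S2, Proposition 3.24], so case (III) occurs. For example, let $h_1$ be a cubic with an attracting fixed point and a Cremer point. Then $J_\gamma$ is not locally connected when $\gamma$ is eventually equal to $h_1$, and it is a Jordan curve for every other $\gamma$.

I do not know whether "admissible" can always be replaced by "infinite" in Theorem B(1). In particular, I do not claim that the Jordan fibres form a residual set in case (III).

Two ingredients have known antecedents. Expansion of the hyperbolic metric off the postcritical set is classical; see [M, §19]. A link between semi-hyperbolicity and doubling, for the maximal entropy measure of one map, appears in [R].

## 2. Preliminaries

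We use the following standard facts; see [Se] and [S3, §3]. The Green function $g_\omega=\lim D_n^{-1}\log^+|F_n|$ is jointly continuous in $(\omega,z)$ and vanishes exactly on $K_\omega$. It satisfies
$$|g_\omega(z)-\log^+|z||\le C,\qquad g_{\sigma^n\omega}\circ F_n=D_n\,g_\omega .$$
The set $J_\omega$ is the non-normality locus of $(F_n)$. The set $K_\omega$ is connected exactly when it contains the finite critical points of all the $F_n$. This condition on $\omega$ is closed and preserved by $\sigma$. We consider only such $\omega$.

Fix $R$ so that $g_\omega(z)>1$ and $|h(z)|>|z|$ whenever $|z|\ge R$, for all $\omega$ and all $h\in\Gamma$. Fix $t_0\ge1$ so that $g_\omega(z)\ge t_0$ implies $|z|\ge R+1$. Let $d_*$ be the largest degree in $\Gamma$.

Let $\mathbb H=\{\operatorname{Re}\zeta>0\}$. Composing the normalized exterior Riemann map with $\exp$ gives a $2\pi i$-periodic covering $\Psi_\omega:\mathbb H\to\mathbb C\setminus K_\omega$. It depends continuously on $\omega$, and
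$$g_\omega(\Psi_\omega(\zeta))=\operatorname{Re}\zeta,\qquad F_n(\Psi_\omega(\zeta))=\Psi_{\sigma^n\omega}(D_n\zeta+i\theta_n)$$
for some real $\theta_n$. A *ray* is a curve $t\mapsto z_t=\Psi_\omega(t+i\theta)$. Put
$$\rho_\omega(z_t)=t\,|\Psi_\omega'(t+i\theta)|.$$
Then $1/\rho_\omega$ is the hyperbolic density of $\mathbb C\setminus K_\omega$, and
$$\rho_{\sigma^n\omega}(F_n(z))=|F_n'(z)|\,\rho_\omega(z). \tag{2}$$
By Koebe's theorem,
$$\tfrac14\rho_\omega(z)\le\operatorname{dist}(z,K_\omega)\le C\rho_\omega(z)\qquad(0<g_\omega(z)\le1). \tag{3}$$
By compactness, $\rho_\omega$ is uniformly bounded above and below on $\{g_\omega=1\}$.

## 3. Proof of Theorem C

Say that $\omega$ satisfies $\mathrm J(C_0,\alpha)$, where $\alpha>0$, if on every ray
$$\rho_\omega(z_s)\le C_0(s/t)^\alpha\rho_\omega(z_t)\qquad(0<s\le t\le1).$$
The first lemma is the exterior version of a standard fact [P, Theorem 5.2].

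**Lemma 1.** If $A_\gamma$ is John, then $\gamma$ satisfies $\mathrm J(C_0,\alpha)$ for some $C_0,\alpha$.

*Proof.* Write $\rho=\rho_\gamma$. The map $\Psi_\gamma$ is univalent on the square of side $2t$ centred at $t+i\theta$. By [P, Corollary 4.18], the centre can be joined to each half of the left side by a geodesic of the square whose image has length at most $C\rho(z_t)$. This gives a crosscut through $z_t$ separating all $z_s$, $s<t$, from $\infty$.

A John arc from $z_s$ meets the crosscut at a point $\xi$, and $|\xi-z_s|\le C\operatorname{dist}(\xi,K_\gamma)\le C\rho(z_t)$. Hence $|z_s-z_t|\le C\rho(z_t)$.

Let $t_k=2^{-k}t$. The discs $D(t_k+i\theta,t_k/4)$ have disjoint images, of area comparable to $\rho(z_{t_k})^2$. These images all lie within $C\rho(z_t)$ of $z_t$. Thus
$$\Sigma(t):=\sum_{k\ge0}\rho(z_{t_k})^2\le C_1\rho(z_t)^2 .$$
It follows that $\Sigma(t/2)=\Sigma(t)-\rho(z_t)^2\le(1-1/C_1)\Sigma(t)$. Iterate, and use Koebe distortion between consecutive $t_k$. ∎

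The next lemma passes from one fibre to its whole orbit closure. Its constant does not depend on the degree of $F_n$.

**Lemma 2.** If $\gamma$ satisfies $\mathrm J(C_0,\alpha)$, then every $\omega\in X_\gamma$ satisfies $\mathrm J(C_0e^{4C_0/\alpha},\alpha)$.

*Proof.* By continuity we may assume $\omega=\sigma^n\gamma$. Let $F=F_{\gamma,n}$ have degree $D$. Its critical values $c_1,\dots,c_{D-1}$, listed with multiplicity, lie in $K_\omega$. The discriminant formula gives
$$\prod_{F(z)=y}|F'(z)|=\kappa\prod_{j=1}^{D-1}|y-c_j|,$$
with $\kappa>0$ independent of $y$.

A ray $(y_t)$ of $\omega$ has $D$ preimage rays. Multiplying (2) over them and using the hypothesis, we obtain
$$\left(\frac{\rho_\omega(y_s)}{\rho_\omega(y_t)}\right)^{D}\le\big(C_0(s/t)^\alpha\big)^D\prod_{j=1}^{D-1}\frac{|y_s-c_j|}{|y_t-c_j|}.$$
Fix $t$. By (3), $|y_t-c_j|\ge\rho_\omega(y_t)/4$. So each factor of the last product is at most
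$$H(s):=1+\frac4{\rho_\omega(y_t)}\int_s^t\rho_\omega(y_u)\,\frac{du}u .$$
Therefore $\rho_\omega(y_s)/\rho_\omega(y_t)\le C_0(s/t)^\alpha H(s)$. Equivalently,
$$-H'(s)\le4C_0\,s^{\alpha-1}t^{-\alpha}H(s).$$
Since $H(t)=1$, integration gives $H\le e^{4C_0/\alpha}$. ∎

For Lemmas 3 and 4, assume that $A_\gamma$ is John. All constants are uniform over $\omega\in X_\gamma$.

By Lemmas 1 and 2, for $t\le 1$ the part of a ray below $z_t$ has length at most $C_1\rho_\omega(z_t)\le Ct^\alpha$. We take $C_1\ge1$. Hence $(\omega,\zeta)\mapsto\Psi_\omega(\zeta)$ extends continuously to $X_\gamma\times\overline{\mathbb H}$. In particular, $J_\omega=\Psi_\omega(i\mathbb R)$ is Hausdorff continuous on $X_\gamma$.

For $x\in J_\omega$ put $M_\omega(x,r)=\max_{\overline D(x,r)}g_\omega$. A ray landing at $x$ shows that
$$M_\omega(x,r)\ge c\min(1,r^{1/\alpha}). \tag{4}$$

**Lemma 3.** There are constants $L,B,r_0$ with the following property. If $x\in J_\omega$ and $0<r<r_0$, then some $s\in[2r,2^{L+1}r]$ satisfies
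$$M_\omega(x,2s)\le B\,M_\omega(x,s)\quad\text{and}\quad M_\omega(x,s)<1 .$$

*Proof.* We drop $\omega$ and $x$ from the notation. Let $L$ be a large even integer, and put $s_j=2^jr$ and $s_*=s_{L+1}$. Choose $r_0$, depending on $L$, so that $\rho>4s_*$ on $\{g=1\}$. By (3), we have $g<1$ and $\rho\le4s_*$ on $\overline D(x,s_*)\setminus K$.

For $0\le j\le L$, choose $\xi_j\in\overline D(x,s_j)$ with $g(\xi_j)=M(s_j)$. Follow its ray outwards to the first point $\xi_j'$ where $\rho\ge s_j/C_1$. Either $\xi_j'=\xi_j$ or $\rho(\xi_j')=s_j/C_1$. In both cases $|\xi_j'-\xi_j|\le s_j$, so
$$M(s_j)\le g(\xi_j')\le M(s_{j+1}).$$
Continue to the first point $\xi_j^*$ where $\rho=4s_*$. It has potential less than $1$, and
$$|\xi_j^*-x|\le(4C_1+1)s_*,\qquad \operatorname{dist}(\xi_j^*,K)\ge s_* .$$
The ratio $\rho(\xi_j')/\rho(\xi_j^*)$ is bounded below in terms of $L$. So Lemma 2 gives $g(\xi_j^*)\le C_L\,g(\xi_j')$.

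If $L$ is large in terms of $C_1$, the pigeonhole principle gives even indices $i<j$ with $|\xi_i^*-\xi_j^*|\le s_*/2$. By Harnack's inequality,
$$M(s_{i+2})\le g(\xi_j^*)\le3g(\xi_i^*)\le3C_LM(s_{i+1}).$$
Take $s=s_{i+1}$. ∎

Let $\mathcal F_b$ be the family of holomorphic functions $\Phi$ on $D(0,2)$ with
$$|\Phi|\le b,\qquad|\Phi(0)|\le R,\qquad\max_{|u|\le1}|\Phi(u)|\ge R+1 .$$
It is compact and contains no constants. It therefore has the following properties.

* **(F1)** The derivatives and the valences of its members on $\overline D(0,1)$ are uniformly bounded.
* **(F2)** For each $\eta\in(0,1]$ there is $\eta'>0$ such that, for all $\Phi\in\mathcal F_b$, the component of $\Phi^{-1}(D(\Phi(0),\eta'))$ containing $0$ is relatively compact in $D(0,\eta)$. In particular, it maps onto $D(\Phi(0),\eta')$.

Here (F1) follows from the theorems of Cauchy and Hurwitz. For (F2), each $\Phi$ omits $\Phi(0)$ on some circle about $0$ of radius less than $\eta$, and we apply compactness.

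**Lemma 4.** There are $b$ and $\bar s$ such that, for all $\omega\in X_\gamma$, $x\in J_\omega$ and $n\ge0$, the map $u\mapsto F_{\omega,n}(x+su)$ belongs to $\mathcal F_b$ for some $s\in(0,\bar s]$.

*Proof.* We first show that
$$M(2r)\le C\,M(r)\qquad\text{for all }r>0. \tag{5}$$
For $r\ge r_0$ this follows from (4) and the estimate $|M(r)-\log^+r|\le C$.

For $r<r_0$, take $s$ from Lemma 3, and choose $m$ with $t_0\le D_mM(s)\le d_*t_0$. Then $D_mM(2s)\le Bd_*t_0$. So $u\mapsto F_m(x+su)$ lies in a fixed family $\mathcal F_{b'}$. By (F2) with $\eta=2^{-L-1}$, the set $F_m(D(x,r))$ contains a disc of fixed radius about $F_m(x)\in J_{\sigma^m\omega}$. Now (4) gives $D_mM(r)\ge c$. Hence
$$M(2r)\le M(s)\le d_*t_0/D_m\le CM(r),$$
which proves (5).

Given $n$, choose a new $s$ with $M(s)=t_0/D_n$. This $s$ is uniformly bounded, and (5) gives $D_nM(2s)\le Ct_0$. The conclusion follows. ∎

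**Proof of Theorem C(1).** The "if" direction is known result 3. Conversely, suppose that $A_\gamma$ is John.

Let $\omega\in X_\gamma$ and $y\in J_{\sigma^n\omega}$, and let $\eta,\eta'$ be as in (F2). Each component $V$ of $F_{\omega,n}^{-1}(D(y,\eta'))$ contains a preimage $x\in J_\omega$ of $y$. Lemma 4, (F1) and (F2) give
$$V\subset D(x,\eta\bar s),\qquad\deg(F_{\omega,n}|_V)\le N. \tag{6}$$
Since $J_\omega$ is Hausdorff continuous on $X_\gamma$, this proves semi-hyperbolicity. ∎

**Proof of Theorem C(2).** The implication (c)⇒(a) is trivial.

*(a)⇒(b).* The domain $A_\gamma$ is John, so $\gamma$ is semi-hyperbolic and the lemmas above apply. Each $J_{\sigma^n\gamma}$ is a Jordan curve, because two distinct rays landing at one point would lift to two such rays for $\gamma$.

Suppose that $\omega\in X_\gamma$ and $\Psi_\omega(i\theta_1)=\Psi_\omega(i\theta_2)$, with $\theta_1\not\equiv\theta_2 \pmod{2\pi}$. A Riemann map is not constant on any boundary arc. So both arcs between these angles have images of diameter greater than some $\varepsilon>0$.

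Fix a small $\eta$, with $\eta'$ as in (F2). Choose $\sigma^n\gamma$ so close to $\omega$ that:

* the points $y_j=\Psi_{\sigma^n\gamma}(i\theta_j)$ satisfy $|y_1-y_2|<\eta'$;
* both arcs of $J_{\sigma^n\gamma}$ between them have diameter greater than $\varepsilon$.

Take $x_1\in F_{\gamma,n}^{-1}(y_1)$, and let $s$ be its scale from Lemma 4. By (F2), $y_2$ has a preimage $x_2\in D(x_1,\eta s)$. As $J_\gamma$ is a quasicircle, $x_1$ and $x_2$ are joined by an arc of $J_\gamma$ of diameter at most $C\eta s$. By (F1), its image is a path in $J_{\sigma^n\gamma}$ from $y_1$ to $y_2$ of diameter at most $C'\eta$. For small $\eta$ this is a contradiction.

*(b)⇒(c).* By part 1, $A_\gamma$ is John, so (6) holds. For $\omega\in X_\gamma$, no critical point of $\omega_1$ lies on $J_\omega=\omega_1^{-1}(J_{\sigma\omega})$, since at least four arcs would meet there. By compactness and continuity, these critical points stay at distance at least some $\varepsilon_0>0$ from $J_\omega$.

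Choose $\eta$ with $\eta\bar s<\varepsilon_0$. By (6), their images under $F_{\omega,n}$ stay at distance at least $\eta'$ from $J_{\sigma^n\omega}$. By continuity of the Julia sets, $\gamma$ is hyperbolic. Known result 4 completes the proof. ∎

## 4. Proof of Theorem B

**Proof of B(4).** By [S1, Theorem 2.20, parts 2 and 5(b)], the filled continuum $\hat J_{\min}$ (the complement of the unbounded component of $\mathbb C\setminus J_{\min}$) contains $P$. The same theorem gives $h(J_{\min})\subset\operatorname{int}\hat K$ for $h\in\Gamma\setminus\Gamma_{\min}$.

Let $Q\supset \hat J_{\min}$ be bounded by an equipotential of $\hat J_{\min}$. Since $S$ is compact, we may take this curve so close to $J_{\min}$ that $h(\partial Q)\subset\hat K$ for all $h\in S$. If $\omega_1\in S$, then $\partial Q\subset K_\omega$, and hence $Q\subset K_\omega$. ∎

For the other parts, translate so that $0\in P$. If $P=\{0\}$, all generators are monomials and all fibre Julia sets are circles. So assume that $P$ has at least two points. Shrinking $Q$ only enlarges $T$, so we may also assume that $\partial Q$ is smooth. Put
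$$E=\{\omega:Q\subset K_\omega\},\qquad Y=\overline D(0,R)\setminus Q,\qquad N(n)=\#(T\cap[0,n)).$$
The set $E$ is compact, by continuity of $g$. The set $Y$ is a closed annulus around $0$, and it contains $\{0<g_\omega\le1\}$ for every $\omega\in E$.

Let $\Omega\supset Y$ be the unbounded component of $\mathbb C\setminus P$, with hyperbolic density $\varrho$. By the maximum principle, its complement is forward invariant under $G$ and lies in every $K_\omega$. Each $F\in G$ restricts to a covering $F^{-1}(\Omega)\to\Omega$, and $F^{-1}(\Omega)\subset\Omega$. So the derivative measured in the metric $\varrho$ satisfies $\|F'(z)\|\ge1$ whenever $F(z)\in\Omega$. Also, $\varrho$ is bounded below on bounded sets.

### 4.1 Expansion and Hölder regularity

**Lemma 5.** For every compact $Z\subset\Omega$ there are $C$ and $\lambda<1$ with the following property. If $F_{\gamma,n}(z)\in\Omega$, and $F_{\gamma,j}(z)\in Z$ for all $j\in T\cap[0,n)$, then
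$$\|F_{\gamma,n}'(z)\|^{-1}\le C\lambda^{N(n)}.$$

*Proof.* For $\omega\in E$ we have $J_\omega\subset\Omega$. By Montel's theorem, $F_{\omega,m}(p)\in P$ for some $m$ and some $p\in\Omega$. This persists when $m$ increases. It also persists for nearby $\omega$, with a nearby $p$. By compactness of $E$, we can use a single $m=\ell$ and keep $p$ in a fixed compact subset of $\Omega$.

Then $F_{\omega,\ell}^{-1}(\Omega)\subset\Omega\setminus\{p\}$. On $Z$, the hyperbolic density of $\Omega\setminus\{p\}$ is at least $\kappa\varrho$ for a uniform $\kappa>1$. To see this, lift to the unit disc with $0$ over $p$, and compare with the punctured disc. Hence $\|F_{\omega,\ell}'\|\ge\kappa$ on $Z\cap F_{\omega,\ell}^{-1}(\Omega)$.

The interval $[0,n)$ contains at least $N(n)/\ell-1$ disjoint intervals $[j,j+\ell)$ with $j\in T$. Each contributes a factor of at least $\kappa$, and the other steps do not contract. ∎

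**Lemma 6.** If $T$ is infinite and $J_\gamma$ is locally connected, then $J_\gamma$ is a Jordan curve.

*Proof.* Otherwise two distinct rays land at one point. Together with that point and $\infty$, they form a Jordan curve $\mathcal C$. Both sides of $\mathcal C$ meet $J_\gamma$ [M, Lemma 17.5]. By Montel's theorem and the invariance of $P$, both sides meet $F_n^{-1}(P)$ for all large $n$.

Take such an $n$ in $T$. The open set $F_n^{-1}(Q)$ is connected, because $Q$ contains all finite critical values of $F_n$. It lies in $\operatorname{int}K_\gamma$, so it misses $\mathcal C$. But it contains $F_n^{-1}(P)$, a contradiction. ∎

**Proof of B(2).** Let $1/D_{n+1}<g_\gamma(z)\le1/D_n$. Then $F_j(z)\in Y$ for all $j\in T\cap[0,n)$. The Schwarz lemma gives $\varrho\rho_\omega\le1$ for every $\omega$. By (2) and Lemma 5,
$$\varrho(z)\rho_\gamma(z)=\frac{\varrho(F_nz)\,\rho_{\sigma^n\gamma}(F_nz)}{\|F_n'(z)\|}\le C\lambda^{N(n)}.$$
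We have $N(n)\ge cn-C$ and $D_{n+1}\le d_*^{\,n+1}$. So $\rho_\gamma\le Cg_\gamma^\alpha$ on $\{0<g_\gamma\le1\}$, for some $\alpha\in(0,1)$. That is, $|\Psi_\gamma'(t+i\theta)|\le Ct^{\alpha-1}$. Thus $A_\gamma$ is Hölder, and Lemma 6 applies. ∎

### 4.2 Winding of rays

When $T$ is sparse, the bounds $\lambda^{N(n)}$ are not summable and do not control the length of rays. We control their homotopy classes instead. For a path $\tau$ in $\mathbb C\setminus\{0\}$, put $w(\tau)=\operatorname{Im}\int_\tau dz/z$. All homotopies fix endpoints.

Let $\omega\in E$. Every path $\tau$ in $Y$ is homotopic in $Y$ to a concatenation
$$\beta_0*e*\beta_1. \tag{7}$$
Here $\beta_0,\beta_1$ have uniformly bounded length and connect the endpoints with $\Psi_\omega(1)$. The loop $e$ is the image under $\Psi_\omega$ of a segment $[1,1+i\vartheta]$, where $\vartheta\in2\pi\mathbb Z$ and $|\vartheta|\le|w(\tau)|+C$. The path (7) has $\varrho$-length at most $C(1+|w(\tau)|)$.

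**Lemma 7.** Suppose there is a constant $B$ with the following property. For infinitely many $n\in T$ there is $\varepsilon_n\in(0,1/D_n]$ such that $|w(F_n\circ\tau)|\le B$ for every ray segment $\tau\subset\{0<g_\gamma\le\varepsilon_n\}$. Then $J_\gamma$ is a Jordan curve.

*Proof.* By (7), $F_n\circ\tau$ is homotopic in $Y$ to a path of $\varrho$-length at most $L=L(B)$. Lift the homotopy. We get a path $\tilde\tau\subset\overline D(0,R)$ with the same endpoints as $\tau$.

For $j\le n$, the path $F_j\circ\tilde\tau$ has $\varrho$-length at most $L$. If $j\in T$, it starts in $Y$. It therefore lies in the closed $L$-neighbourhood $Z$ of $Y$, which is compact in $\Omega$. By Lemma 5, $\tilde\tau$ has $\varrho$-length, and hence Euclidean length, at most $C\lambda^{N(n)}$.

This bounds the distance between the endpoints of $\tau$, and $N(n)\to\infty$. So $\Psi_\gamma(t+i\theta)$ converges uniformly as $t\to0$. Thus $J_\gamma$ is locally connected, and Lemma 6 applies. ∎

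For $z\notin K_\omega$, let $v_\omega(z)$ be the change of argument about $0$ along the ray from $\infty$ to $z$. Equivalently, $v_\omega\circ\Psi_\omega=\operatorname{Im}u_\omega$, where
$$u_\omega(\zeta)=\log\big(e^{-\zeta}\Psi_\omega(\zeta)\big)$$
is the branch that is real at $+\infty$. By compactness, $|v_\omega|\le C$ on $\{g_\omega\ge1\}$ for all $\omega$.

For $\omega\in E$, the real part of $u_\omega$, namely $\log|z|-g_\omega(z)$, is uniformly bounded. Hence $|u_\omega'(\zeta)|\le C/\operatorname{Re}\zeta$, and
$$|v_\omega(\Psi_\omega\zeta)-v_\omega(\Psi_\omega\zeta')|\le C\,d_{\mathbb H}(\zeta,\zeta')\qquad(\omega\in E), \tag{8}$$
where $d_{\mathbb H}$ is the hyperbolic distance.

Let $n_1<n_2<\dots$ be elements of $T$. Write $g_k,v_k,\Psi_k$ for the objects belonging to $\sigma^{n_k}\gamma$. Let $H_k=\gamma_{n_{k+1}}\circ\dots\circ\gamma_{n_k+1}$, and put
$$\Delta_k=\deg H_k,\qquad b_k=\sup_{g_k\ge1/\Delta_k}|v_k|,\qquad W_k=\sup_{g_k>0}|v_k|.$$
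By (8), $b_k\le C(n_{k+1}-n_k)$.

**Lemma 8.** Let $\tau$ be a path in $\{0<g_k\le1/\Delta_k\}$, and let $a=|w(H_k\circ\tau)|$. Then
$$|w(\tau)|\le C+\frac a{\Delta_k}+\min\{2b_k,\;C\log(2+a)\}. \tag{9}$$
Moreover,
$$W_k\le C\sum_{j\ge k}(1+b_j)\frac{D_{n_k}}{D_{n_j}}. \tag{10}$$

*Proof.* Deform $H_k\circ\tau$ to the form (7), with $\omega=\sigma^{n_{k+1}}\gamma$, and lift the homotopy by $H_k$. The lifted homotopy lies in $\Omega$, so it preserves $w$.

The lifts of $\beta_0,\beta_1$ have bounded $\varrho$-length. Each shares an endpoint with $\tau\subset Y$. They therefore stay in a fixed compact subset of $\Omega$, and contribute $O(1)$ to $w(\tau)$.

The lift of $e$ is $\Psi_k([\zeta,\zeta'])$, where
$$\operatorname{Re}\zeta=\operatorname{Re}\zeta'=1/\Delta_k,\qquad |\zeta-\zeta'|\le(a+C)/\Delta_k .$$
It contributes
$$\operatorname{Im}(\zeta'-\zeta)+v_k(\Psi_k\zeta')-v_k(\Psi_k\zeta).$$
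Since $d_{\mathbb H}(\zeta,\zeta')\le C\log(2+a)$, inequality (9) follows from (8) and the definition of $b_k$.

If $g_k(z)\ge1/\Delta_k$, then $|v_k(z)|\le b_k$. Otherwise, apply (9) to the ray segment from potential $1/\Delta_k$ down to $z$. This gives
$$|v_k(z)|\le C+3b_k+|v_{k+1}(H_kz)|/\Delta_k .$$
Iterate. For each $z$ the first case is reached after finitely many steps, and (10) follows. ∎

If the $W_k$ are bounded, Lemma 7 applies with $B=2\sup W_k$. By (10), this happens whenever the $b_k$ are bounded.

### 4.3 Proof of B(1)

Take $(n_k)$ as in (1), and consider only large indices. For $j>k$,
$$D_{n_j}/D_{n_k}\ge\Delta_{j-1}\ge2^{n_j/2},\qquad b_j\le Cn_{j+1}\le C2^{n_j/3}.$$
So (10) gives $W_k\le Cn_{k+1}$.

Let $m$ be large, and let $\tau$ be a ray segment in $\{0<g_\gamma\le1/D_{n_m}\}$. For $k\le m$ put $a_k=|w(F_{n_k}\circ\tau)|$. Then $a_k\le2W_k$. For $k<m$ it follows that
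$$a_{k+1}/\Delta_k\le Cn_{k+2}\,2^{-n_{k+1}/2}\le C .$$
Thus (9) becomes
$$a_k\le C_2\log(2+a_{k+1}). \tag{11}$$

We have $a_m\le Cn_{m+1}\le C\exp^{\circ r}(m+1)$. Applying (11) $r$ times gives $a_{m-r}\le Cm$. Inequality (11) also implies $a_k\le\frac12a_{k+1}+C_3$. Hence
$$a_{\lfloor m/2\rfloor}\le2C_3+Cm\,2^{\,r-m/2}.$$
This is bounded independently of $m$ and $\tau$. Apply Lemma 7 with $n=n_{\lfloor m/2\rfloor}$ and $\varepsilon_n=1/D_{n_m}$. ∎

### 4.4 Proof of B(3)

It suffices to bound $v_\omega$ uniformly in $\omega$. For $p\in K_\omega$, let $v_\omega(z;p)$ be the change of argument about $p$ along the ray from $\infty$ to $z$. If a rectifiable path $\beta\subset K_\omega$ joins $0$ to $p$, then
$$v_\omega(z;p)-v_\omega(z)=\operatorname{Im}\int_\beta\frac{d\xi}{\xi-z}. \tag{12}$$
Indeed, both sides are the branch of $\arg\frac{z-p}z$ on $A_\omega$ that vanishes at $\infty$.

Let $h=\omega_1$ have degree $d$. Let $\Lambda$ be the union of the segments from $0$ to $h(0)$ and to the finite critical values of $h$. By hypothesis, $\Lambda\subset\hat K\subset K_{\sigma\omega}$. As $\Lambda$ is a tree containing the critical values, $h^{-1}(\Lambda)\subset K_\omega$ is a connected graph. It has at most $d^2$ edges, and it contains $0$ and the zeros of $h$.

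Each edge lies in a real algebraic curve of degree $d$. All but finitely many lines through $z$ meet this curve at most $d$ times. So the argument about $z$ changes by at most $\pi(d+1)$ along an edge. By (12), counting zeros with multiplicity,
$$v_{\sigma\omega}(h(z))=\sum_{h(p)=0}v_\omega(z;p)=d\,v_\omega(z)+O(1).$$
Thus $|v_\omega(z)|\le C+\frac12|v_{\sigma\omega}(h(z))|$. Iterating until the potential exceeds $1$ gives a uniform bound. ∎

### 4.5 Proof of B(5)

Choose $Q$ by B(4) with $S=\Gamma\setminus\{h\}$. Let $(n_k)$ list the times $n$ with $\gamma_{n+1}\ne h$. It suffices to bound the $b_k$.

*Step 1. For $q\in S$ and $\omega^q=(q,h,h,\dots)$, the function $v_{\omega^q}$ is bounded.*

Since $q(Q)\subset K(h)$, the point $q(0)$ lies in a bounded Fatou component of $h$. By Sullivan's theorem and our hypothesis, some $h^j(q(0))$ lies in a periodic attracting or parabolic component $V$. Roesch and Yin [RY] proved that such bounded components of a polynomial are Jordan domains.

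The return map on $\partial V$ has degree at least two. So it has infinitely many periodic points, and one of them is repelling. This point is the landing point of an external ray [M, Theorem 18.11].

Join $h^j(q(0))$ to that point within $\overline V$, and continue along the ray. Lift this path by $h^j\circ q$, starting at $0$. We obtain a path $\beta$ from $0$ to $\infty$ that runs first in $K_{\omega^q}$ and then along a ray. Since $0\in\operatorname{int}K_{\omega^q}$, we may arrange that $\beta$ starts with a radial segment and never returns to $0$.

A continuous argument along $\beta$ is then bounded, say by $B$ in absolute value. Each curve $\log\beta+2\pi il$, $l\in\mathbb Z$, lies in a horizontal strip of height $2B$ and separates the half-planes above and below that strip. The logarithm of any other ray avoids all these curves. So its imaginary part oscillates by at most $2B+2\pi$. This proves Step 1.

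*Step 2. Comparison.*

Write $H_k=h^m\circ q$ with $q\in S$ and $m\ge0$, and let $h^\infty=(h,h,\dots)$. On the domain $\{|H_k|>R\}$,
$$v_k-v_{\omega^q}=\Delta_k^{-1}\,(v_{k+1}-v_{h^\infty})\circ H_k .$$
Indeed, both sides are harmonic conjugates of $g_{\omega^q}-g_k$ that vanish at $\infty$.

The right side is uniformly bounded, and $S$ is finite. So Step 1 bounds $v_k$ uniformly on $\{g_k\ge t_0/\Delta_k\}$. By (8), the bound extends to $\{g_k\ge1/\Delta_k\}$. ∎

## 5. Proofs of Theorem A and Corollary D

**Proof of Theorem A.** Choose a compact $S\subset\Gamma\setminus\Gamma_{\min}$ with nonempty interior in $\Gamma$. By the ergodic theorem, almost every $\gamma$ has entries in $S$ with positive frequency and satisfies $X_\gamma=\Gamma^{\mathbb N}$. Fix such a $\gamma$.

By Theorem B(2) and B(4), $J_\gamma$ is a Jordan curve and $A_\gamma$ is Hölder. The boundary of a simply connected Hölder domain has upper box dimension less than $2$ [JM] and is conformally removable [JS].

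By Theorem C(1), $A_\gamma$ is John if and only if $G$ is semi-hyperbolic. So if $G$ is not semi-hyperbolic, (III) holds.

Suppose that $G$ is semi-hyperbolic. If every $J_\omega$ is a Jordan curve, Theorem C(2) gives (I). Otherwise it shows that $J_\gamma$ is not a quasicircle. Its exterior is John, so its interior is not, and (II) holds. The three cases are mutually exclusive. ∎

**Proof of Corollary D.** The first assertion is Theorem B(5). For the others, note that $X_\gamma$ contains $(h_1,h_1,\dots)$ and $(h_2,h_1,h_1,\dots)$.

If $A_\gamma$ is John, then $h_1$ is semi-hyperbolic by Theorem C(1). Conversely, if $h_1$ is semi-hyperbolic, so is $G$ [S1, Theorem 2.36], and hence $A_\gamma$ is John.

If $J_\gamma$ is a quasicircle, then so are $J(h_1)$ and $h_2^{-1}(J(h_1))$, by Theorem C(2). Hence $J(h_1)$ contains no critical value of $h_2$.

Conversely, suppose that $J(h_1)$ is a quasicircle containing no critical value of $h_2$. Then $h_1$ is hyperbolic, so $G$ is semi-hyperbolic. The Jordan domain $U=\operatorname{int}K(h_1)$ contains the finite critical values of both generators. It is invariant under $h_1$. It is also invariant under $h_2$, because the domain $Q$ of B(4) satisfies $U\subset Q\subset h_2^{-1}(K(h_1))$.

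So every $F\in G$ has all its finite critical values in $U$, and $F^{-1}(J(h_1))$ is a Jordan curve. This covers all sequences that are eventually equal to $h_1$. All other fibres are Jordan curves by Theorem B(5). Theorem C(2) now shows that $J_\gamma$ is a quasicircle. ∎

## References

[CJY] L. Carleson, P. Jones, J.-C. Yoccoz, *Julia and John*, Bol. Soc. Brasil. Mat. 25 (1994), 1–30.

[JM] P. Jones, N. Makarov, *Density properties of harmonic measure*, Ann. of Math. 142 (1995), 427–455.

[JS] P. Jones, S. Smirnov, *Removability theorems for Sobolev functions and quasiconformal maps*, Ark. Mat. 38 (2000), 263–279.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[NV] R. Näkki, J. Väisälä, *John disks*, Exposition. Math. 9 (1991), 3–43.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[R] J. Rivera-Letelier, *The maximal entropy measure detects non-uniform hyperbolicity*, arXiv:1005.2640.

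[RY] P. Roesch, Y. Yin, *Bounded critical Fatou components are Jordan domains for polynomials*, Sci. China Math. 65 (2022).

[Se] O. Sester, *Hyperbolicité des polynômes fibrés*, Bull. Soc. Math. France 127 (1999), 393–428.

[S1] H. Sumi, *Dynamics of postcritically bounded polynomial semigroups I*, Discrete Contin. Dyn. Syst. 29 (2011), 1205–1244.

[S2] H. Sumi, *Dynamics of postcritically bounded polynomial semigroups II*, J. London Math. Soc. 88 (2013), 294–318. Numbering follows arXiv:1007.0613.

[S3] H. Sumi, *Dynamics of postcritically bounded polynomial semigroups III*, Ergodic Theory Dynam. Systems 30 (2010), 1869–1902.

[S4] H. Sumi, *Semi-hyperbolic fibered rational maps and rational semigroups*, Ergodic Theory Dynam. Systems 26 (2006), 893–922.
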